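\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\tm}{\tilde\mu}

\begin{document}

\title{Roton softening and a biased vortex supersolid in a two-leg bosonic ring ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly interacting bosons on two coupled ring lattices with a flux $\phi$ per plaquette. In the accepted picture this system has three phases, and the biased-ladder phase turns into the vortex phase through a first-order transition before its roton becomes soft. We show that this holds only below a critical flux $\phi_*\simeq0.815\pi$, where we obtain the residual roton gap in closed form. Above $\phi_*$ the roton closes and a fourth phase appears: a supersolid in which the vortex lattice coexists with a spontaneous imbalance between the rings. The result is proved for the global minimizers of the Gross-Pitaevskii energy on arbitrarily long rings, with no restriction to an ansatz. We also derive the two sound velocities of the new phase, and prove that its local order is present in the exact Bose-Hubbard ground state at large filling.
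\end{abstract}

\maketitle

\section{Introduction}

A supersolid is a phase-coherent fluid with a spontaneously modulated density. Ultracold atoms realize this state in cavities, with spin-orbit coupling and with dipolar interactions~\cite{exp}. Its approach is often signalled by a roton minimum in the spectrum of the uniform fluid. A basic question for each platform is whether this roton reaches zero energy, so that the modulation grows continuously, or whether a first-order transition comes first.

The two-leg flux ladder~\cite{OG,Atala} is a simple lattice setting for this question. At weak interactions Wei and Mueller~\cite{WM} found a Meissner, a biased-ladder (BL) and a vortex (V) phase. They showed that the BL phase has a roton, and concluded that a first-order transition to the V phase generically preempts its softening. Victorin, Pedri and Minguzzi~\cite{VPM} computed the Bogoliubov spectrum of the ring ladder in the three phases and identified the V phase as a supersolid with two Goldstone modes. They also reported that it is entered at a nonzero roton energy. Uchino and Tokuno~\cite{UT} showed that, to lowest order in the interaction, all mixtures of the BL and V states are degenerate on the phase boundary. Density-matrix renormalization group studies~\cite{Greschner} and recent work on coupled wires~\cite{wires} list imbalance and vortex order as properties of different phases.

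In this work we determine how that degeneracy is lifted. The answer is decided at third order in the interaction by a single function $G(\phi)$, which we compute exactly and which changes sign at $\phi_*\simeq0.815\pi$. Below $\phi_*$ the transition is first order, as found in Refs.~\cite{WM,VPM} at $\phi=\pi/2$, and we give the roton gap at which it occurs. Above $\phi_*$ the roton closes and the transition splits in two. In between lies a \emph{biased vortex} (BV) phase, which has both orders.

To our knowledge this phase has not been found before in the symmetric ladder with on-site interactions. States that are both modulated and imbalanced are known with long-range interactions~\cite{Natu}, or as moving stripes in spin-orbit coupled gases~\cite{moving}, and ladders with an applied bias have also been studied~\cite{Qiao}. A magnetic analogue is the non-planar spiral that can separate a ferromagnet from a flat spiral~\cite{Heide}.

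The energy differences involved are small, so a comparison of trial states would not settle the question. We therefore bound the energy of every configuration from below. Finally, we discuss the Goldstone modes and the quantum correlations of the new phase.

\section{Model and method}

We consider two rings of $N_s$ sites, described by
\begin{equation}
\hat H=-\sum_{l,p}\big(Je^{i\Phi_p}\hat a^\dagger_{l,p}\hat a_{l+1,p}+{\rm h.c.}\big)
-K\sum_l\big(\hat a^\dagger_{l,1}\hat a_{l,2}+{\rm h.c.}\big)
+\frac U2\sum_{l,p}\hat a^{\dagger2}_{l,p}\hat a^2_{l,p},
\end{equation}
with $J,K,U>0$, $\Phi_{1,2}=\pm\phi/2$ and $0<\phi<\pi$. The Gross-Pitaevskii (GP) grand potential $\Omega[\psi]$ is obtained from $\hat H-\mu\hat N$ by replacing $\hat a_{l,p}$ with complex numbers $\psi_{l,p}$. A GP ground state is a global minimizer of $\Omega$. It also minimizes the energy at its own particle number. The functional is invariant under the $\mathbb Z_2$ operation $\mathcal S:(\psi_{l,1},\psi_{l,2})\mapsto(\psi^*_{l,2},\psi^*_{l,1})$.

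\subsection{The degenerate line}

The lower band has two minima $\pm k_0$ when $s<1$, where
\begin{equation}
s^2=\frac{K^2}{\sin^2\frac\phi2\,\big(K^2+4J^2\sin^2\frac\phi2\big)},\qquad
z=\sqrt{1-s^2},\qquad \tan k_0=z\tan\frac\phi2 .
\label{sdef}
\end{equation}
Their energy is $E_0=-2J\cos k_0/\cos(\phi/2)$. Their spinors are $w_+=(u,v)^T$ and $w_-=(v,u)^T$, with $2uv=s$ and $v^2-u^2=z$. These vectors are independent, so any configuration can be written exactly as
\begin{equation}
\psi_l=\sqrt{\tm/U}\,(\alpha_lw_++\beta_lw_-),\qquad \tm=\mu-E_0>0 .
\label{coords}
\end{equation}
The mixing parameter $X=4|\alpha\beta|^2/(|\alpha|^2+|\beta|^2)^2$ equals $0$ in the BL phase and $1$ in the V phase. To lowest order the energy depends on it only through a term proportional to $(3s^2/2-1)X$~\cite{WM,UT}. This term vanishes on the line
\begin{equation}
K_0=\frac{2J\sin^2(\phi/2)}{\sqrt{3/2-\sin^2(\phi/2)}} .
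\end{equation}
We work near this line, on which we define
\begin{equation}
\tau=\frac1{\cos^2k_0}=1+\frac13\tan^2\frac\phi2,\qquad
g=\frac{\tau}{(\tau-1)(3\tau-2)},\qquad
\Lambda=2J\cos\frac\phi2\cos k_0,\qquad \e=\frac{\tm}{\Lambda}.
\end{equation}
The small parameter is $\e$. To leading order the filling per site is $n=3\tm/4U$, so that $\e=4Un/3\Lambda$.

\subsection{Roton gap}

The BL state is an exact plane-wave solution of the GP equation on the infinite ladder, with wavevector close to $k_0$. Its Bogoliubov spectrum has a roton minimum at momentum transfer close to $-2k_0$. We denote the energy of this minimum by $\Delta$, a negative value meaning that the plane wave is energetically unstable. For $K/K_0=1+O(\e)$, Appendix~\ref{appC} gives
\begin{equation}
\Delta=\frac{3\tm}{2}\Big[\frac32s^2-1-\frac{g\tau}{16}\,\e+O(\e^2)\Big].
\label{roton}
\end{equation}
At fixed $\phi$ and $\tm$ the roton closes at a value $K_r$, where $s^2=2/3+g\tau\e/24+O(\e^2)$. We use the scaled gap as control parameter:
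\begin{equation}
d=\frac{\Delta}{\tm\,\e^2}\simeq(2+\cos\phi)\,\frac{K-K_r}{\e^2K_0}.
\label{ddef}
\end{equation}

\subsection{Method}

We first compute the energy of modulated states with arbitrary $X$, keeping both bands and the third harmonics (Appendices~\ref{appA} and~\ref{appB}). Harmonic expansions of this kind have been used for the balanced stripes of spin-orbit coupled gases~\cite{MS}. We then add to the energy of each bond a term whose sum around the ring vanishes. It is chosen so that every bond, in every configuration, obeys a lower bound that is sharp to the required order (Appendix~\ref{appD}). This is a perturbative version of the effective-potential method of Chou and Griffiths~\cite{CG}. A cut-and-paste argument then excludes domain walls (Appendix~\ref{appE}).

\section{Roton gap and phases of the ring ladder}

The competition between the phases is governed by
\begin{equation}
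f(X)=d\,X+G\,X^2,\qquad
G=\frac{9\tau\,(31\tau^3-640\tau-256)}{8192\,(\tau-1)^2(3\tau-2)^2}.
\label{G}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Take a sequence of parameters with $\e\to0$, $K/K_0=1+O(\e)$ and $N_s\ge\e^{-2}/\cos k_0$, along which $\phi$ and $d$ converge. The limit of $\phi$ may be $\pi$, but not $0$, $2\pi/3$ or $2\arctan3$. Suppose that the limit of $f$ has a unique minimizer $X_*$ in $[0,1]$. Then every GP ground state satisfies, uniformly in $l$,}
\begin{equation}
|\alpha_l|^2=\tfrac34\big(1\pm\sqrt{1-X_*}\big)+o(1),\qquad
|\beta_l|^2=\tfrac34\big(1\mp\sqrt{1-X_*}\big)+o(1),
\label{wells}
\end{equation}
\emph{with the same choice of sign on the whole ring. The differences $\alpha_{l+1}-e^{ik_0}\alpha_l$ and $\beta_{l+1}-e^{-ik_0}\beta_l$ are $o(1)$ uniformly in $l$, and are $O(\e\cos k_0)$ in root mean square. The grand potential per rung, measured from that of the BL plane wave, is}
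\begin{equation}
\frac{3\tm^2\e^2}{8U}\,\big[f(X_*)+o(1)\big].
\label{energy}
\end{equation}

The two excluded interior fluxes correspond to vortex lattices of period four and three, which the lattice pins at the order considered. Inserting Eq.~(\ref{wells}) in Eq.~(\ref{coords}) gives the ground-state densities
\begin{equation}
n_{l,1}+n_{l,2}=2n\Big[1+\sqrt{\tfrac23X_*}\,\cos\vartheta_l+o(1)\Big],\qquad
n_{l,2}-n_{l,1}=2n\Big[\pm\sqrt{\tfrac13(1-X_*)}+o(1)\Big].
\label{dens}
\end{equation}
Here $\vartheta_l=\arg(\alpha_l\beta_l^*)$ advances by $2k_0+o(1)$ per site when $X_*>0$. The rung current is proportional to $\sqrt{X_*}\sin\vartheta_l$, so the density modulation is a vortex lattice.

The cubic in Eq.~(\ref{G}) has exactly one positive root, $\tau_*\simeq4.732$. It defines the tricritical flux
\begin{equation}
\phi_*=2\arctan\sqrt{3(\tau_*-1)}\simeq0.815\,\pi,
\end{equation}
with $G<0$ below it and $G>0$ above it. Both excluded fluxes lie below $\phi_*$.

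\subsection{First-order transition below $\phi_*$}

For $G<0$ the function $f$ is concave, and $X_*$ jumps from $0$ to $1$ as $d$ decreases through $|G|$. The vortex phase is thus entered at the roton gap
\begin{equation}
\Delta_c\simeq|G|\,\frac{\tm^3}{\Lambda^2}.
\end{equation}
At $\phi=\pi/2$ one has $\tau=4/3$, $G=-437/128$ and $\Lambda^2=3J^2/2$. Hence
\begin{equation}
\Delta_c\simeq\frac{437}{81}\,\frac{(Un)^3}{J^2}.
\end{equation}
This is the nonzero critical gap described in Ref.~\cite{VPM}. It is cubic in the interaction, and its coefficient vanishes at $\phi_*$.

\subsection{Biased vortex phase above $\phi_*$}

For $G>0$ the function $f$ is convex, and
\begin{equation}
X_*=\begin{cases}0,& d\ge0\qquad\qquad\ \ \text{(BL)},\\[2pt]
-d/2G,&-2G<d<0\quad\text{(BV)},\\[2pt]
1,&d\le-2G\qquad\ \ \ \text{(V)}.\end{cases}
\end{equation}
The BL phase now survives until its roton closes. For $-2G<d<0$, Eq.~(\ref{dens}) shows that every ground state has a vortex lattice together with an imbalance of constant sign, which breaks $\mathcal S$. In the limit $\e\to0$ both transitions are continuous. The fringe contrast grows as $|d|^{1/2}$ at the first one, and the imbalance vanishes as $(d+2G)^{1/2}$ at the second.

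The phase is a lattice effect. Interactions generate harmonics at $\pm3k_0$, and as $\phi\to\pi$ these approach the band minima $\mp k_0$ modulo $2\pi$. They produce the term $31\tau^3$ in Eq.~(\ref{G}). The ansatz of Ref.~\cite{WM} omits them, and its energy at fixed wavevector is linear in $X$.

At fixed $\tm$ the width of the BV phase is
\begin{equation}
\frac{\delta K}{K_0}\simeq\frac{2G\e^2}{2+\cos\phi}.
\end{equation}
For $\phi\to\pi$ one has $G\to31/8192$ and $\Lambda\simeq\frac{\sqrt3}{2}J(\pi-\phi)^2$. The theorem holds uniformly in this limit. The BV phase therefore keeps a finite width in $K/J$ for arbitrarily small $Un/J$, provided that $(\pi-\phi)^2$ is scaled with $Un/J$ to keep $\e$ fixed and small.

\section{Coherence properties and sound modes}

\subsection{Goldstone modes}

We obtain the long-wavelength spectrum by averaging the GP Lagrangian over the fast phase~\cite{Whitham}. Unlike the theorem, this hydrodynamic calculation is a formal expansion. It neglects commensurate pinning of the vortex lattice, which is of higher order in $\e$.

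The states of Appendix~\ref{appB} have two weights $A,B$, a scaled energy $W(A,B)$ and wavevectors $q_\pm=\pm k_\pm(A,B)$. We let the densities $N_+=\tm A/U$, $N_-=\tm B/U$ and their conjugate phases $\theta_\pm$ vary slowly. To leading order in each coefficient the energy density is
\begin{equation}
\frac{\tm^2}{U}\,W(A,B)+\sum_{j=\pm}\frac{N_j}{2m^*}\,(\partial_l\theta_j-q_j)^2,\qquad \frac1{m^*}=\Lambda\Big(\tau-\frac23\Big).
\end{equation}
Linearizing Hamilton's equations for a wave of velocity $c$ gives
\begin{equation}
\det\big[m^*c^2\,{\rm diag}(A^{-1},B^{-1})+c\,\mathsf S-\tm W''\big]=0,
\qquad \mathsf S_{ij}=\partial_iq_j+\partial_jq_i ,
\end{equation}
where derivatives are taken with respect to $(A,B)$.

The Hessian $W''$ is $\frac23(1,1)^T(1,1)+O(\e)$. Its soft direction is $(1,-1)+O(\e)$. By Eq.~(\ref{landau}), the curvature along it is $\frac{16}{3}G\e^2(1-X_*)$ in the BV phase and $\frac43\e^2|d+2G|$ in the V phase. By Eq.~(\ref{sol}), $\mathsf S$ is proportional to $\e\sigma_z+O(\e^2)$. Its soft-soft element is therefore $O(\e^2)$, and it changes the velocities only by a relative amount $O(\e^{1/2})$. Using $AB/(A+B)=3X_*/8$ we find
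\begin{equation}
c_+^2=\frac{\tm}{m^*},\qquad
c_-^2=\e^2c_+^2\times\begin{cases}2G\,X_*(1-X_*),&\text{BV},\\[2pt]|d+2G|/2,&\text{V}.\end{cases}
\end{equation}

The BV phase thus has the two Goldstone modes of a supersolid. The slow one displaces the vortex lattice. It emerges from the closed roton at $d=0$, vanishes again at $d=-2G$, and continues into the V phase. Below $\phi_*$, by contrast, it appears at the transition with the finite velocity $\e c_+\sqrt{|G|/2}$. The spectroscopy proposed in Ref.~\cite{VPM} could distinguish the two cases.

\subsection{Correlations of the quantum ground state}

The new phase is not an artefact of the mean-field approximation. Let $\hat\rho_l$ and $\hat m_l$ be the sum and the difference of the two occupations on rung $l$, and let a bar denote the average over $l$.

\medskip\noindent\textbf{Corollary.} \emph{Assume the hypotheses of the theorem, with $\phi$ fixed and $n\e^3\to\infty$. In any ground state of $\hat H-\mu\hat N$, the Husimi distribution of $(|\alpha_l|,|\beta_l|)$, averaged over $l$, concentrates on the points (\ref{wells}). For distances $r=o(1/\e)$,}
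\begin{align}
\overline{\langle\hat m_l\hat m_{l+r}\rangle}&=(2n)^2\big[\tfrac13(1-X_*)+o(1)\big],\nonumber\\
\overline{\langle\hat\rho_l\hat\rho_{l+r}\rangle}&=(2n)^2\big[1+\tfrac13X_*\cos2k_0r+o(1)\big],\label{corr}\\
{\rm Re}\sum_p\overline{\langle\hat a^\dagger_{l,p}\hat a_{l+r,p}\rangle}&=2n\big[\cos k_0r+o(1)\big].\nonumber
\end{align}

The proof is in Appendix~\ref{appF}. The first statement excludes a mixture of BL and V domains. Equation~(\ref{corr}) shows imbalance, crystalline order and first-order coherence together, over distances much larger than the healing length, which scales as $\e^{-1/2}$. We make no claim of long-range order in the infinite quantum ladder.

\section{Conclusions}

We have determined how the biased-ladder phase of a weakly interacting ring ladder turns into the vortex supersolid. Below $\phi_*\simeq0.815\pi$ the transition is first order, with a roton gap cubic in the interaction. Above $\phi_*$ the roton closes, and the weak-coupling phase diagram contains a fourth phase: a supersolid that also breaks the symmetry between the rings.

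The results are asymptotic in $\e$. In particular, the continuity of the two transitions is established for the limiting order parameters. It would be interesting to follow the BV phase to larger $\e$, where it should meet the period-two vortex lattice, and to the fillings of order one studied in Ref.~\cite{Greschner}.

\appendix

\section{The single-particle energy as a sum of squares}
\label{appA}

In the appendices $\tau=1/\cos^2k_0$ and $\Lambda$ are evaluated at the actual $K$. This changes them by a relative amount $O(\e)$ and does not affect the statements above. We set $t=\tau-1$ and $\kappa=\cos k_0$. The constants $c,C>0$ and all error terms are uniform in $N_s$ and as $\kappa\to0$.

Let $Z=(\alpha,\beta)^T$, and let $\mathsf w=(w_+,w_-)$. Then $\mathsf w^T\mathsf w=1+s\sigma_x$, $\mathsf w^T\sigma_x\mathsf w=s+\sigma_x$ and $\mathsf w^T\sigma_z\mathsf w=-z\sigma_z$. Define
\begin{equation}
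R=e^{ik_0\sigma_z},\qquad
P=\frac12\begin{pmatrix}\tau&s\sqrt\tau\,e^{ik_0}\\ s\sqrt\tau\,e^{-ik_0}&\tau\end{pmatrix},\qquad |\xi|_P^2=\xi^\dagger P\xi .
\end{equation}
Equation~(\ref{sdef}) implies $\cos\frac\phi2+iz\sin\frac\phi2=\sqrt\tau\cos\frac\phi2\,e^{ik_0}$ and $K=2Js\kappa\sin^2\frac\phi2/\cos\frac\phi2$. These give
\begin{equation}
\Lambda R^\dagger P=J\,\mathsf w^Te^{i\phi\sigma_z/2}\mathsf w,\qquad
\Lambda(P+R^\dagger PR)=-\mathsf w^T(K\sigma_x+E_0)\mathsf w .
\end{equation}
Therefore, exactly, $\Omega=(\tm^2/U)\sum_lL(Z_l,Z_{l+1})$, with
\begin{equation}
L(Z,Z')=\e^{-1}|Z'-RZ|_P^2+V(Z),\qquad V=-\rho+\tfrac14(\rho^2+z^2D^2),
\label{L}
\end{equation}
where $\rho=|\alpha|^2+|\beta|^2+2s\,{\rm Re}(\alpha\beta^*)$ and $D=|\alpha|^2-|\beta|^2$. The eigenvalues of $P$ are $(1\pm s\kappa)/2\kappa^2$, so $|\xi|_P^2$ is comparable to $|\xi|^2/\kappa^2$.

For a wave $e^{ikl}$ with real amplitudes $(\alpha,\beta)$, the quantity $|Z'-RZ|^2_P$ equals
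\begin{equation}
\mathcal K(k)=\tau[1-\cos(k-k_0)]\alpha^2+\tau[1-\cos(k+k_0)]\beta^2+2s(1-\sqrt\tau\cos k)\alpha\beta .
\label{Kk}
\end{equation}

\section{Energy of the modulated states}
\label{appB}

For $\zeta=(a,b)\in\mathbb C^2$ put $A=|a|^2$, $B=|b|^2$, $\nu=A+B$, $x=AB$, $X=4x/\nu^2$ and $\vartheta=\arg(ab^*)$. With eight real parameters $p_\pm$ and $y_{1,2,3}^\pm$, define
\begin{equation}
T\zeta=\begin{pmatrix}a+\e\,(y_1^-b+y_2^+a^2b^*+y_3^-b^2a^*)\\ b+\e\,(y_1^+a+y_3^+a^2b^*+y_2^-b^2a^*)\end{pmatrix},\qquad
R_\e\zeta=\begin{pmatrix}ae^{ik_+}\\ be^{-ik_-}\end{pmatrix},\qquad k_\pm=k_0+\e p_\pm .
\end{equation}
The modulated states are $Z_l=TR_\e^l\zeta$. Let $E(\zeta)=L(T\zeta,TR_\e\zeta)$, and let $W$ be the average of $E$ over $\vartheta$. Below, ``mirror'' denotes the same expression with $A\leftrightarrow B$ and $+\leftrightarrow-$.

\subsection{Zeroth and first order}

At $\e=0$, $W$ is the phase average of $V$,
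\begin{equation}
W_0=-\nu+\tfrac12\big(1-\tfrac12s^2\big)\nu^2+\big(\tfrac32s^2-1\big)x .
\end{equation}
From Eqs.~(\ref{L}) and~(\ref{Kk}) the coefficient of $\e$ is
\begin{align}
&A\Big[\frac\tau2p_+^2+2s\sqrt t\,p_+y_1^++2t\,(y_1^+)^2+s(A+2B-2)\,y_1^+\Big]\nonumber\\
&\quad+A^2B\Big[2t\Big((y_2^+)^2+\frac{4s}\tau y_2^+y_3^++\frac4\tau(y_3^+)^2\Big)+sy_2^++s^2y_3^+\Big]+\text{mirror}.
\label{first}
\end{align}

We fix the parameters by requiring that the full $W$ be stationary in them. The derivatives with respect to $p_+,y_1^+$ are divisible by $\e A$, and those with respect to $y_2^+,y_3^+$ by $\e A^2B$; the mirror statements hold too. After division, the equations at $\e=0$ are the linear stationarity conditions of the brackets in Eq.~(\ref{first}).

In the variables $p_\pm/\kappa$, $y_1^\pm/\kappa$, $y_2^\pm/\kappa$, $y_3^\pm$ the quadratic parts of these brackets are uniformly positive, and the equations are analytic down to $\kappa=0$. The implicit function theorem gives a unique bounded solution, analytic in $\e$ and in $A,B$ on bounded sets. By uniqueness it is mirror symmetric. Hence $T$ and $R_\e$ commute with $\mathcal S:(a,b)\mapsto(b^*,a^*)$, and $W$ is an analytic function of $\nu$ and $x$.

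For $\e=0$ and $s^2=2/3$ the solution is
\begin{equation}
y_1^+=-\tfrac34gs\,(A+2B-2),\quad p_+=\frac{g\sqrt t}{\tau}(A+2B-2),\quad
y_2^\pm=-\frac{gs}2,\quad y_3^\pm=-\frac{g(\tau-2)}8 .
\label{sol}
\end{equation}
Writing $W=W_0+\e W_1+\e^2W_2+O(\e^3)$, we obtain at $s^2=2/3$
\begin{equation}
W_1=-\frac g4\,\nu(\nu-2)^2-\frac g{24}\big[(\tau+32)\nu-48\big]\,x .
\label{W1}
\end{equation}
For general $s$, $W_1$ is a symmetric cubic polynomial in $A,B$, so it remains linear in $x$.

\subsection{Second order}

By stationarity, $W_2$ is the coefficient of $\e^2$ evaluated with the $\e=0$ parameters. It is a symmetric polynomial of degree four in $A,B$, and we need only its coefficient $\Gamma_0$ of $x^2$. This equals the part of degree four evaluated at $\nu=0$, $x=-1$.

We therefore drop the constant $-2$ in Eq.~(\ref{sol}) and the term $-\rho$ in $V$, and substitute $A=1$, $B=-1$ as an algebraic device. Then $y_1^\pm=\pm\frac34gs$ and $p_\pm=\mp g\sqrt t/\tau$. There are three contributions.

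(i) Expanding Eq.~(\ref{Kk}) for the main harmonics gives
\begin{equation}
A\big[2\sqrt t\,p_+(y_1^+)^2+s\,p_+^2y_1^+\big]+\text{mirror}=-\frac{g^2}{2\tau}.
\end{equation}

(ii) The third harmonic $a^2b^*$ has wavevector $3k_0+\e(2p_++p_-)$. For the amplitudes $(y_2,y_3)$,
\begin{equation}
\mathcal K'(3k_0)=2\sqrt t\,\Big[y_2^2+\frac{2(2-\tau)}\tau y_3^2+\frac{s(4-\tau)}\tau y_2y_3\Big]=\frac{g\,(4+4\tau-\tau^2)}{48\sqrt t}.
\end{equation}
The contribution is
\begin{equation}
A^2B(2p_++p_-)\,\mathcal K'(3k_0)+\text{mirror}=\frac{g^2(4+4\tau-\tau^2)}{24\tau}.
\end{equation}

(iii) For the interaction, write $\varrho=\sqrt{AB}$, so that $\varrho^2=-1$. At the point $T\zeta$,
\begin{align}
\rho&=2s\varrho\cos\vartheta+\e g\Big[2+\Big(\frac\tau2+\frac13\Big)\cos2\vartheta\Big]-\e^2g^2s\varrho\Big(\frac{3\tau}8+1\Big)\cos\vartheta+\dots,\\
D&=2-5\e gs\varrho\cos\vartheta+\e^2g^2\Big[\frac{(\tau-2)^2}{32}-\frac{13}{12}\Big]+\dots
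\end{align}
The dots are other harmonics of order $\e^2$, which do not contribute. The $\e^2$ coefficient in the average of $\frac14(\rho^2+\frac13D^2)$ is
\begin{equation}
\frac{g^2}4\Big[4+\frac12\Big(\frac\tau2+\frac13\Big)^2+\frac\tau2+\frac43+\frac13\Big(\frac{(\tau-2)^2}8-\frac{38}3\Big)\Big]
=g^2\Big(\frac{\tau^2}{24}+\frac\tau8+\frac13\Big).
\end{equation}

The sum of the three contributions is
\begin{equation}
\Gamma_0=g^2\Big(\frac{\tau^2}{24}+\frac\tau{12}+\frac12-\frac1{3\tau}\Big).
\end{equation}

\subsection{Relaxation of the density}

For $s^2=2/3+O(\e)$ we have $W=-\nu+\nu^2/3+O(\e)$, which is strictly convex in $\nu$ with minimum at $\nu=3/2+O(\e)$. Let $h(x)=\min_\nu W$. The coupling $-\e g(\tau+32)\nu x/24$ in Eq.~(\ref{W1}) lowers the coefficient of $x^2$ by $\frac34[\e g(\tau+32)/24]^2$. Thus
\begin{align}
h(x)&=h(0)+h'(0)\,x+\e^2\Gamma x^2+O(\e^3),\qquad h'(0)=\tfrac32s^2-1-\tfrac1{16}g\tau\e+O(\e^2),\label{h}\\
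\Gamma&=\Gamma_0-\frac{g^2(\tau+32)^2}{768}=\frac{g^2\,(31\tau^3-640\tau-256)}{768\,\tau}.
\end{align}
The constant $G$ of Eq.~(\ref{G}) is $\frac{27}{32}\Gamma$.

\section{Roton gap of the biased-ladder state}
\label{appC}

At $B=0$ the state of Appendix~\ref{appB} is a single plane wave. If also $\partial_AW=0$, which fixes $A=A_0=3/2+O(\e)$, it is stationary in both amplitudes and in its wavevector $k_+$. It is then the exact BL solution, with scaled grand potential $h(0)$ per rung.

The Bogoliubov problem couples a particle of wavevector $-k_-$ to a hole of wavevector $2k_++k_-$, where $k_-$ is now a free variable. It reads $\mathsf H\,\mathbf v=(\omega/\tm)\,\Sigma\,\mathbf v$. Here $\mathsf H$ is the real $4\times4$ second variation of Eq.~(\ref{L}) in this sector, and $\Sigma={\rm diag}(\mathsf w^T\mathsf w,-\mathsf w^T\mathsf w)$.

Take $k_-=k_0+O(\e\kappa)$. By Eq.~(\ref{Kk}), the $\beta$ component of the particle has matrix elements $O(1)$, while the block of the other three components is bounded below by $c/\e$. These three components are therefore smaller by a factor $O(\e)$ in the low-energy eigenvector. Eliminating them gives
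\begin{equation}
\omega(k_-)=\tm\,\eta_0(k_-)\,[1+O(\e)],
\end{equation}
where $\eta_0(k_-)$ is the minimum of the form $\mathsf H$ over the three components, the fourth being equal to one.

In the notation of Appendix~\ref{appB}, this minimization and the one over $k_-$ are over $y_1^-,y_2^+,y_3^+$ and $p_-$. By stationarity, their result is the coefficient of $B$ in $W(A_0,B)$, namely $A_0h'(0)$. Hence
\begin{equation}
\Delta=\tfrac32\,\tm\,h'(0)\,[1+O(\e)].
\end{equation}
With Eq.~(\ref{h}) this proves Eq.~(\ref{roton}). Equation~(\ref{ddef}) follows from $\partial\ln s^2/\partial\ln K=2[1-s^2\sin^2(\phi/2)]$.

For bounded $d$ we now have $h'(0)=\frac23\e^2d+O(\e^3)$. Since $h'=O(\e^2)$, minimizing over $\nu$ at fixed $X$ instead of fixed $x$ gives $h(9X/16)+O(\e^3)$. Calling the minimizer $\nu_*(X)=3/2+O(\e)$, we obtain for bounded $\nu$
\begin{equation}
W=h(0)+\tfrac38\e^2f(X)+\big[\tfrac13+O(\e)\big]\big[\nu-\nu_*(X)\big]^2+O(\e^3).
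\label{landau}
\end{equation}

\section{A bound valid for all configurations}
\label{appD}

Choose $\nu_0\ge2$ such that $V$ and $W_0$ exceed $c|\zeta|^4$ for $|\zeta|^2\ge\nu_0$. Multiply the eight parameters by a smooth cutoff $0\le\lambda(\nu)\le1$, equal to $1$ for $\nu\le\nu_0$ and to $0$ for $\nu\ge2\nu_0$. For small $\e$, $T$ is then a diffeomorphism of $\mathbb C^2$, so every configuration can be written as $Z_l=T\zeta_l$.

Set $e_*=h(0)+\frac38\e^2\min f$ and $\xi=\zeta'-R_\e\zeta$, and define
\begin{equation}
\mathcal V(\zeta)=[\nu-\nu_*(X)]^2+\e^2[f(X)-\min f],\qquad
\mathcal D(\zeta,\zeta')=\frac{|\xi|^2}{\e\kappa^2}+\mathcal V(\zeta).
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{There is an $\mathcal S$-invariant function $\Theta$ on $\mathbb C^2$ such that}
\begin{equation}
\tilde L(\zeta,\zeta')=L(T\zeta,T\zeta')+\Theta(\zeta)-\Theta(\zeta')-e_*
\end{equation}
\emph{satisfies $\tilde L\ge c\mathcal D-C\e^3$ for all $\zeta,\zeta'$, and $\tilde L\le C\mathcal D+C\e^3$ for $\nu\le\nu_0$.}

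\medskip\noindent\emph{Construction of $\Theta$.} Expand the bond energy, without the cutoff, as $E=W+\sum_{j\ne0}E_j$ with $E_j\propto e^{ij\vartheta}$. Each factor $\e$ in $T$ raises the harmonic order by at most one. The kinetic term is $O(\e)$ and has $|j|\le3$. Thus $E_j=O(\e^{|j|-2})$ for $|j|>2$. We define
\begin{equation}
\Theta=\lambda(\nu)\sum_{1\le|j|\le4}\frac{E_j}{e^{ij(k_++k_-)}-1}.
\end{equation}
The excluded fluxes are $k_0=\pi/4$ and $k_0=\pi/3$. Away from them the denominators have modulus at least $c\kappa$. Hence $\Theta=O(1/\kappa)$ and $\Theta-\Theta_0=O(\e/\kappa)$, together with two derivatives, where $\Theta_0$ is the value at $\e=0$. For $\nu\le\nu_0$,
\begin{equation}
E(\zeta)+\Theta(\zeta)-\Theta(R_\e\zeta)=W+O(\e^3),\qquad \Theta_0(R\zeta)-\Theta_0(\zeta)=V-W_0 .
\label{coh}
\end{equation}

\noindent\emph{Matching of the linear terms.} Write $TR_\e\zeta-RT\zeta=\e Y_\e(\zeta)$. The scalings found in Appendix~\ref{appB} give $Y_\e=O(\kappa)$ and $Y_\e-Y_0=O(\e\kappa)$. With $\bar\partial=\partial/\partial\zeta^*$, we claim that for $\nu\le\nu_0$
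\begin{equation}
PY_0(\zeta)=(\bar\partial\Theta_0)(R\zeta).
\label{match}
\end{equation}

Put $\Pi(\zeta)=PY_0(R^{-1}\zeta)$. The components of $\Pi$, $\bar\partial\Theta_0$ and $\bar\partial V$ are combinations of $a$, $b$, $a^2b^*$ and $b^2a^*$, with coefficients depending on $A,B$. Call the $a$ term of the first component and the $b$ term of the second component resonant.

Stationarity of Eq.~(\ref{first}) in the six $y$'s says that $\Pi-R^\dagger\Pi\circ R+\bar\partial V$ has only resonant terms. Differentiating the second identity in Eq.~(\ref{coh}) gives the same property with $\bar\partial\Theta_0$ in place of $\Pi$. The map $F\mapsto F-R^\dagger F\circ R$ multiplies each non-resonant term by a nonzero factor $1-e^{2ijk_0}$, with $|j|=1$ or $2$. So the non-resonant terms of $\Pi$ and $\bar\partial\Theta_0$ agree.

The resonant terms of $\bar\partial\Theta_0$ vanish because $\Theta_0$ has zero phase average. Those of $\Pi$ are $i(\tau p_+/2+s\sqrt t\,y_1^+)a$ and its image under $\mathcal S$. They vanish by stationarity in $p_\pm$. This proves Eq.~(\ref{match}).

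\medskip\noindent\emph{Proof of the bounds.} For all $\zeta,\zeta'$ we have $T\zeta'-RT\zeta=\e Y_\e+\xi+O(\e|\xi|)$. Let $\nu\le\nu_0$, and expand $\Theta(\zeta')$ to second order around $R_\e\zeta$. By Eq.~(\ref{match}) the leading terms linear in $\xi$ cancel. Equation~(\ref{coh}) then gives
\begin{equation}
\tilde L=W-e_*+\e^{-1}|\xi|_P^2+O\Big(\frac{\e|\xi|}\kappa+\frac{|\xi|^2}{\kappa^2}+\e^3\Big).
\end{equation}
For any $\delta>0$, $\e|\xi|/\kappa\le\delta|\xi|^2/(\e\kappa^2)+\e^3/\delta$. Taking $\delta$ small and using Eq.~(\ref{landau}) proves both bounds.

For $\nu>\nu_0$ we use $\Theta(\zeta')-\Theta(R_\e\zeta)=O(|\xi|/\kappa)$ and $\Theta(R_\e\zeta)-\Theta(\zeta)=\lambda(V-W_0)+O(\e)$. They give
\begin{equation}
\tilde L\ge\frac{c|\xi|^2}{\e\kappa^2}+(1-\lambda)V+\lambda W_0-e_*-C\e .
\end{equation}
Since $e_*=-3/4+O(\e)$, the choice of $\nu_0$ makes this at least $c\mathcal D$. \hfill$\square$

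\section{Proof of the theorem}
\label{appE}

The terms $\Theta$ cancel around the ring, so $U\Omega/\tm^2=N_se_*+\sum_l\tilde L(\zeta_l,\zeta_{l+1})$ for every configuration.

\medskip\noindent\emph{Step 1: energy.} Take $|a_l|,|b_l|$ constant at a zero of $\mathcal V$. Advance the phases as $R_\e$ does, with a correction of at most $\pi/N_s$ per step to close the ring. Then $\mathcal D\le C/(\e\kappa^2N_s^2)\le C\e^3$. By the lemma, a ground state therefore has
\begin{equation}
\big|\overline{\tilde L}\,\big|\le C\e^3,\qquad \overline{\mathcal D}\le C\e^3 .
\end{equation}
This proves Eq.~(\ref{energy}). It also proves the root-mean-square bound, because $Z_{l+1}-RZ_l=O(\e\kappa+|\xi_l|)$.

\medskip\noindent\emph{Step 2: segments.} Call wells the one or two limiting points (\ref{wells}) in the plane $(|a|,|b|)$. Call a site good if $\mathcal V(\zeta_l)\le M\e^3$, where $M$ is a large constant. By Step 1 good sites exist. Each lies within $o(1)$ of a well.

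Let $\ell=\lceil\e^{-7/4}/\kappa\rceil$. Mark one good site, then repeatedly mark the first good site at least $\ell$ steps further on. Drop the last mark if it is fewer than $\ell$ steps before the first. The marks cut the ring into segments of lengths $\ell'\ge\ell$. Each contains at most $2\ell$ good sites, its right end excluded.

\medskip\noindent\emph{Step 3: cost of a defect.} Fix $\eta>0$, smaller than a third of the distance between the wells if there are two. Call a segment defective if it has a step with $|\xi_l|\ge\eta/8$, or a site at distance at least $\eta$ from the well where it starts.

In the first case that step alone has $\mathcal D\ge\eta^2/(64\e\kappa^2)$. Otherwise the moduli, which change by at most $|\xi_l|$ per step, must cross the region at distance between $\eta/2$ and $\eta$ from the well. There $\mathcal V\ge c_\eta\e^2$, so that
\begin{equation}
\mathcal D\ge2\sqrt{c_\eta\e}\;|\xi_l|/\kappa ,
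\end{equation}
as in the usual estimate of an interface energy~\cite{Modica}. In both cases $\sum\mathcal D\ge c_\eta'\e^{1/2}/\kappa$. We use half of $c\mathcal D$ for this bound and half for the sites that are not good. A defective segment then has
\begin{equation}
\sum\tilde L\ge\frac{cc'_\eta\,\e^{1/2}}{2\kappa}+\frac{cM}2\,\e^3(\ell'-2\ell)-C\e^3\ell' .
\label{defect}
\end{equation}

\noindent\emph{Step 4: repair.} Any two good sites near the same well can be joined by a path of $\ell'\ge\ell$ steps with
\begin{equation}
\sum\tilde L\le C\e^3\ell'+o(\e^{1/2}/\kappa).
\label{repair}
\end{equation}
To build it, use the first and last $\lceil\e^{-3/2}/\kappa\rceil$ steps to connect the moduli to a zero of $\mathcal V$ near that well, and stay at this zero in between. Interpolate linearly in $\nu-\nu_*(X)$ and $\arctan|b/a|$. The distance covered is $o(1)$ and $\mathcal V=o(\e^2)$ on the way, so these steps cost $o(\e^{1/2}/\kappa)$. Advance the phases as $R_\e$ does, with a correction of at most $\pi/\ell'$ per step. This costs $O(1/(\e\kappa^2\ell))=O(\e^{3/4}/\kappa)$.

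Now choose $M\ge4C/c$. Since $\e^3\ell=O(\e^{5/4}/\kappa)$, the bound (\ref{repair}) is strictly below the bound (\ref{defect}) for small $\e$.

\medskip\noindent\emph{Step 5: conclusion.} Both ends of a non-defective segment lie near the same well. If there are two wells, apply $\mathcal S$ to all marks near the second one and to the non-defective segments that join them. This leaves $\sum\tilde L$ unchanged on those segments, and all marks now lie near the first well. Replace every defective segment by the path of Step 4.

If there was a defective segment, $\Omega$ has strictly decreased, which is impossible for a ground state. So all sites lie within $\eta$ of a single well, and $|\xi_l|<\eta/8$ for all $l$. Since $\eta$ is arbitrary and $Z_l=\zeta_l+O(\e)$, the theorem follows. \hfill$\square$

\section{Proof of the corollary}
\label{appF}

We use the standard coherent-state bounds~\cite{LSY}. Let $\mathsf E$ denote the average over the Husimi distribution of a ground state. Anti-normal ordering gives
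\begin{equation}
\langle\hat H-\mu\hat N\rangle=\mathsf E\big[\Omega[\psi]-2U\|\psi\|^2\big]+2N_s(\mu+U).
\end{equation}
A coherent trial state shows that the left side is at most $\min\Omega$. We divide by $N_s\tm^2/U$ and use the lemma, Step 1 and $\rho\le C(1+\mathcal V)$. The result is
\begin{equation}
c\,\mathsf E\overline{\mathcal D}\le C\e^3+\frac Cn\big(1+\mathsf E\overline{\mathcal D}\big)+\frac C{n\e}.
\end{equation}
Hence $\mathsf E\overline{\mathcal D}=o(\e^2)$ when $n\e^3\to\infty$. It follows that $\nu_l\to3/2$ in mean square and $X_l\to X_*$ in probability, which is the first claim. In particular $|Z_l|^4$ is uniformly integrable.

We also have $\mathsf E\overline{|\xi|^2}=o(\e^3)$ and $R_\e\zeta-R\zeta=O(\e)$. Therefore $Z_{l+r}-R^rZ_l\to0$ in mean square for $r=o(1/\e)$. The ring averages of $\alpha_l\beta_l^*$ and $(\alpha_l\beta_l^*)^2$ tend to zero. Indeed, they are invariant under $l\to l+1$, while this shift multiplies them by $e^{2ik_0}\neq1$ and $e^{4ik_0}\ne1$ up to $o(1)$.

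Finally, the anti-normal symbols of the observables in Eq.~(\ref{corr}) differ from their classical values by terms of relative order $1/n$. Substituting Eqs.~(\ref{coords}) and~(\ref{wells}) gives Eq.~(\ref{corr}). \hfill$\square$

\end{document}
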